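\documentclass[english]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{para}[equation]{}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand\GL{\mathrm{GL}}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\bP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\fp{\mathfrak p}
\newcommand\yy{\boldsymbol{y}}
\newcommand\uu{\boldsymbol{u}}

\begin{document}

\title[Rational solutions, one prime at a time]
{Rational solutions of differential equations over
$\mathbb{P}^{1}-\{0,1,\infty\}$, one prime at a time}
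\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tang proved that a connection on $\mathbb{P}^{1}-\{0,1,\infty\}$ over a number
field is trivial if almost all of its $p$-curvatures vanish and, for every $p$,
its solutions converge on a certain $p$-adic disc of radius $p^{-1/(p(p-1))}$.
We give a short elementary proof. It rests on a degree bound for one sequence of
polynomials, and uses no algebraicity criterion and no archimedean estimate. The
argument goes prime by prime, which answers a question of Tang. It also allows
any radius greater than $p^{-p/(2(p-1))}$ and any integral center, and this
threshold is optimal for every odd $p$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a linear system
$$\yy'=A(x)\yy,$$
where the entries of $A$ are rational functions over a number field $K$. The
Grothendieck--Katz conjecture asserts that its solutions are algebraic as soon as
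its $p$-curvature is zero for almost all $p$; see \cite{K82}, or \cite{BCR} for a
survey. For systems with poles only at $0$, $1$ and $\infty$, Tang showed that a
hypothesis at the remaining primes forces the solutions to be rational. The
subject of this paper is a simple proof of that result.

\begin{thm}[Tang; Theorem \ref{thm_tang}]
Let $(M,\nabla)$ be a connection on $\bP^1_K-\{0,1,\infty\}$ whose $p$-curvature
is zero for almost all $p$. Assume that at every finite place, of residue
characteristic $p$, it is trivial on the open disc of radius
$p^{-\frac1{p(p-1)}}$ around $x_0=\frac{1+\sqrt{-3}}2$. Then $M$ has a basis of
horizontal sections.
\end{thm}

Our argument proves more.

\begin{thm}[Theorem \ref{thm_main}]
The same conclusion holds if, at just one place over each $p$, the connection is
trivial on some open disc of radius greater than $p^{-\frac p{2(p-1)}}$ whose
center $a$ satisfies $|a|_p=|a-1|_p=1$.
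\end{thm}

The proof in \cite{T} is global. It first shows that the solutions are algebraic,
by a criterion of Andr\'e \cite{A}, and then that they are rational, by a
criterion of Bost and Chambert-Loir \cite{BCL}. The archimedean estimates that
these criteria require come from the modular function $\lambda$ and the
Chowla--Selberg formula. We know of no other proof in the literature.

The closest antecedent of our proof is an observation of Andr\'e recorded in
\cite[Rem.~2.2.2]{T}. By a theorem of Katz \cite{K70}, the local monodromies are
finite. If the lower bound $p^{-1/(p(p-1))}$ is imposed on the \emph{generic}
radius of convergence, then a result of Bombieri and Sperber \cite[Sec.~IV]{BS}
shows that their orders are prime to $p$. If this holds for all $p$, they are
trivial. This does not prove Tang's theorem, because the radius at one point can
exceed the generic radius. In the same remark Tang asks whether the theorem itself
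has such a prime-by-prime proof, and regards this as unlikely.

We follow Andr\'e's outline and supply the missing step. The idea is easiest to
see when $A=B_0/x+B_1/(x-1)$ with $B_0,B_1$ constant. Define the matrix $P_n$ by
$$(x(x-1))^n\,\yy^{(n)}/n!=P_n\,\yy$$
for all solutions $\yy$. Its entries are polynomials of degree at most $n$. If the
solutions converge on a disc of radius $r$ as above and $\rho<r$, then $P_n$ is
$O(\rho^{-n})$ on the concentric disc of radius $\rho$, by Cauchy's inequality.
Because of its degree, it is then $O(\rho^{-2n})$ on the whole closed unit disc,
and in particular at the singular point $0$. But $P_n(0)=\pm\binom{B_0}{n}$, and
this grows faster than $\rho^{-2n}$ if $\rho$ is close to $r$ and $B_0$ has a
rational eigenvalue with $p$ in its denominator.

The matrices $P_n$, the bound on their degree and the $p$-adic size of binomial
coefficients are standard in the theory of $G$-functions \cite{DGS}. The use of
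the degree to pass from a small disc to the unit disc was suggested by the
superharmonicity properties of radii of convergence \cite{P,Ke}, although we need
none of that theory. Besides Katz's theorem, the proof uses only the definitions.
We also include a proof of Katz's theorem, so that the only results quoted are the
cyclic vector lemma and Kronecker's theorem on split primes. We do not treat the
results of \cite{T} on other curves.

Section \ref{sec_statement} fixes the definitions and states the theorems. Section
\ref{sec_proof} contains the whole of their proof, given Katz's theorem. Section
\ref{sec_katz} recalls the classical proof of the latter. Section \ref{sec_eg}
shows that our bound on the radius cannot be improved at any odd prime.

\section{Statement of the main results}\label{sec_statement}

Let $K$ be a number field, let $R=K[x,x^{-1},(x-1)^{-1}]$, and let $(M,\nabla)$ be
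a vector bundle of rank $m\geq1$ with a connection over
$X=\operatorname{Spec}R=\bP^1_K-\{0,1,\infty\}$. Since $R$ is a principal ideal
domain, we may choose a basis of $M$. Then $\nabla(\frac d{dx})$ becomes
$\partial=\frac d{dx}-A$ with $A\in M_m(R)$, and horizontal sections are the
solutions of $\yy'=A\yy$. A \emph{fundamental matrix} over a differential ring
containing $R$ is an invertible matrix $Y$ over that ring with $Y'=AY$.

\subsection{The $p$-curvature and convergence on discs}

\begin{para}
For all but finitely many primes $p$, the matrix $A$ can be reduced modulo
$p\cO_K$. The \emph{$p$-curvature vanishes} if $\partial^p\equiv0\pmod p$. Whether
this holds for almost all $p$ is independent of the basis of $M$.
\end{para}

\begin{para}\label{disc}
Fix a prime $p$ and an embedding $K\subset\C_p$, and normalize the absolute value
by $|p|=p^{-1}$. By a \emph{disc} we always mean a set
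$$D(a,r)=\{x\in\C_p:|x-a|<r\}\qquad\text{with }|a|=|a-1|=1\text{ and }0<r\leq1.$$
We say that $(M,\nabla)$ is \emph{trivial on $D(a,r)$} if it has a fundamental
matrix over the ring of analytic functions on $D(a,r)$. It is equivalent to ask
that the formal solution $Y$ with $Y(a)=I$ converge on the disc. Indeed, the
logarithmic derivative of $\det Y$ is $\tr A$, so $\det Y$ has no zero there.

The algebraic integer $x_0=\frac{1+\sqrt{-3}}2$ satisfies $x_0(1-x_0)=1$. Hence it
is the center of discs in this sense at every finite place.
\end{para}

\begin{defn}[{\cite[Def.~2.1.7]{T}}]\label{def_allp}
The $p$-curvatures of $(M,\nabla)$ \emph{vanish for all $p$} if
\begin{enumerate}
\item the $p$-curvature vanishes for almost all $p$, and
\item for every prime $p$ and every embedding $K(x_0)\subset\C_p$, the connection
is trivial on $D\big(x_0,p^{-\frac1{p(p-1)}}\big)$.
\end{enumerate}
\end{defn}

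In \cite{T}, condition (2) is phrased as the triviality of the Tannakian group of
the restriction of $(M,\nabla)$ to this disc. By Tannakian duality this is the
same condition.

\subsection{Tang's theorem and a stronger form}

\begin{theorem}[{\cite[Thm.~2.2.1]{T}}]\label{thm_tang}
If the $p$-curvatures of $(M,\nabla)$ vanish for all $p$, then $M$ has an
$R$-basis of horizontal sections. That is, it has a full set of rational
solutions.
\end{theorem}

Since $p^2>2$, we have $\frac1{p(p-1)}<\frac p{2(p-1)}$ for every prime $p$. So
Theorem \ref{thm_tang} is a special case of the following.

\begin{theorem}\label{thm_main}
Suppose that the $p$-curvature of $(M,\nabla)$ vanishes for almost all $p$.
Suppose also that for every prime $p$ there are an embedding $K\subset\C_p$ and a
disc $D(a,r)$, with
$$r>p^{-\frac p{2(p-1)}},$$
on which $(M,\nabla)$ is trivial. Then $M$ has an $R$-basis of horizontal
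sections.
\end{theorem}

\section{Rationality: an application of Katz's theorem}\label{sec_proof}

From now until the end of section \ref{sec_katz}, we assume that the $p$-curvature
vanishes for almost all $p$.

\subsection{Local solutions}

For $s=0,1,\infty$, let $t$ be the local parameter $x$, $x-1$, $1/x$ respectively.
We write $\ord_s$ for the order in $t$ of a Puiseux series. The order of a matrix
is the least order of its entries.

Katz \cite[Thm.~13.0]{K70} proved that $(M,\nabla)$ has regular singularities and
finite local monodromy. We use this in the following form, which is proved in
section \ref{sec_katz}.

\begin{theorem}[Katz]\label{katz}
For each $s\in\{0,1,\infty\}$ there is a fundamental matrix $Y_s$ over the field
$\bigcup_N K((t^{1/N}))$, each column of which has the form
\begin{equation}\label{column}
\yy=t^\alpha\sum_{j\geq0}\uu_jt^j,\qquad
\alpha\in\Q,\quad \uu_j\in K^m,\quad \uu_0\neq0.
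\end{equation}
\end{theorem}

\begin{para}\label{normal}
Rescaling the basis of $M$ by a power of the unit $x(x-1)$, we may assume that
$\ord_0Y_0\geq0$ and $\ord_1Y_1\geq0$. We call the numbers $\alpha$ in
\eqref{column} the \emph{exponents} at $s$. Fix an integer $c\geq0$ such that
$$\ord_0Y_0^{-1}\geq-c,\qquad \ord_1Y_1^{-1}\geq-c,\qquad
\ord_\infty Y_\infty+\ord_\infty Y_\infty^{-1}\geq-c.$$
\end{para}

\subsection{A bound on degrees}

Define $G_n\in M_m(R)$ by $G_0=I$ and $(n+1)G_{n+1}=G_n'+G_nA$. By induction,
every fundamental matrix $Y$ satisfies
\begin{equation}\label{Gn}
\frac{Y^{(n)}}{n!}=G_nY.
\end{equation}
Put $P_n=(x(x-1))^{n+c}\,G_n$.

\begin{lemma}\label{degree}
\leavevmode
\begin{enumerate}
\item The entries of $P_n$ are polynomials of degree at most $n+3c$.
\item If all exponents at $0$ and $1$ are integers, then $G_n=0$ for $n>3c$.
\end{enumerate}
\end{lemma}

\begin{proof}
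The derivation $\frac d{dx}$ lowers $\ord_0$ and $\ord_1$ by at most one, and
raises $\ord_\infty$ by at least one. Since $G_n=\frac1{n!}Y_s^{(n)}Y_s^{-1}$, we
get
$$\ord_0G_n\geq-n-c,\qquad \ord_1G_n\geq-n-c,\qquad \ord_\infty G_n\geq n-c.$$
As $G_n$ has no other poles, the entries of $P_n$ are polynomials of degree at
most $2(n+c)-(n-c)=n+3c$.

In case (2), the entries of $Y_0$ and $Y_1$ are power series, and so are all their
derivatives. Hence $\ord_0G_n\geq-c$ and $\ord_1G_n\geq-c$. For $n>3c$, an entry
of $G_n$ then has at most $2c$ poles and a zero of order at least $n-c>2c$, so it
is zero.
\end{proof}

\subsection{Estimate at a finite place}

\begin{proposition}\label{key}
Fix an embedding $K\subset\C_p$, and suppose that $(M,\nabla)$ is trivial on a
disc $D(a,r)$. If $p$ divides the denominator of an exponent $\alpha$ at
$s\in\{0,1\}$, then $r^2\leq p^{-\frac p{p-1}}$.
\end{proposition}

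\begin{proof}
Fix $0<\rho<r$. For an analytic function on $D(a,r)$, put
$$\Big\|\sum_j b_j(x-a)^j\Big\|=\max_j|b_j|\rho^j,$$
and for a matrix take the maximum over its entries. This norm is
submultiplicative, $\|x(x-1)\|\leq1$, and $\|f^{(n)}/n!\|\leq\rho^{-n}\|f\|$
because binomial coefficients are integers. Applying \eqref{Gn} to a fundamental
matrix $Y$ on the disc gives
$$\|P_n\|\leq C\rho^{-n},\qquad\text{where } C=\|Y\|\,\|Y^{-1}\|.$$
By Lemma \ref{degree}(1), the coefficients of $P_n$ as a polynomial in $x-a$ are
therefore bounded in absolute value by $C\rho^{-2n-3c}$. Now write
$P_n=\sum_jP_{n,j}t^j$ with $t=x-s$. Since $|s-a|\leq1$, the entries of the
$P_{n,j}$ obey the same bound.

Let $\yy$ be a column \eqref{column} of $Y_s$ with exponent $\alpha$. By
\eqref{Gn},
$$(x(x-1))^{n+c}\,\frac{\yy^{(n)}}{n!}=P_n\,\yy.$$
As $x(x-1)=\pm t+t^2$, comparing the coefficients of $t^{\alpha+c}$ yields
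$$\pm\binom\alpha n\uu_0=\sum_{j=0}^cP_{n,c-j}\,\uu_j.$$
The vectors $\uu_0,\dots,\uu_c$ do not depend on $n$, and $\uu_0\neq0$. So there
is a constant $C'$ such that $\big|\binom\alpha n\big|\leq C'\rho^{-2n}$ for all
$n$.

On the other hand, $|\alpha-j|\geq p$ for every integer $j$, so that
$\big|\binom\alpha n\big|\geq p^n/|n!|$. Take $n$-th roots and let $n\to\infty$.
Since $|n!|^{1/n}\to p^{-\frac1{p-1}}$, we obtain
$p^{\frac p{p-1}}\leq\rho^{-2}$. Now let $\rho\to r$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{key}, no prime divides the denominator of an exponent at $0$
or $1$. These exponents are therefore integers, and $Y_0$ has entries in $K[[x]]$.
By Lemma \ref{degree}(2) and \eqref{Gn}, we have $Y_0^{(n)}=0$ for $n>3c$, so the
entries of $Y_0$ lie in $K[x]$. The nonzero polynomial $\det Y_0$ has logarithmic
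derivative $\tr A\in R$, and hence has no zero other than $0$ and $1$. Thus
$Y_0\in\GL_m(R)$, and its columns form a horizontal basis of $M$.
\end{proof}

\section{A proof of Katz's theorem}\label{sec_katz}

Nothing in this section is new. We prove Theorem \ref{katz} by the elementary
method of Honda \cite{H}.

\subsection{Preliminaries}

We quote two classical facts.
\begin{itemize}
\item \emph{The cyclic vector lemma} \cite{K87}: a system of rank $m$ over $K(x)$
is transformed, by some matrix in $\GL_m(K(x))$, into the companion system of a
scalar equation of order $m$. This holds with respect to any nonzero
$K$-derivation of $K(x)$.
\item \emph{Kronecker's theorem} \cite{Kr}, a special case of Chebotarev's: an
algebraic number $\alpha$ is rational if it is congruent to a rational integer
modulo almost every prime ideal of $\Q(\alpha)$.
\end{itemize}
Below, $\fp$ is a prime of $K$, with residue field $k$ of characteristic $p$.

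\begin{lemma}[Cartier]\label{cartier}
For almost all $\fp$, the reduction of $\yy'=A\yy$ has a fundamental matrix $Z$
over $k(x)$.
\end{lemma}

\begin{proof}
We may assume that $p$ is odd and $\partial^p\equiv0\pmod\fp$. Put
$$Z=\sum_{n=0}^{p-1}\frac{(2-x)^n}{n!}\,\partial^n(I).$$
Then $Z(2)=I$, and the sum for $\partial Z$ telescopes to
$\frac{(2-x)^{p-1}}{(p-1)!}\partial^p(I)=0$.
\end{proof}

\subsection{Construction of the local solutions}

\begin{proof}[Proof of Theorem \ref{katz}]
Fix $s$ and let $\theta=t\frac d{dt}$. Choose $H\in\GL_m(K(x))$ such that $\yy$ is
a solution if and only if $H\yy=(f,\theta f,\dots,\theta^{m-1}f)^{T}$ with $Lf=0$,
where $L$ is a scalar operator of order $m$. After multiplying $L$ on the left by
a rational function, we can write it as a finite sum
$$L=\sum_{j\geq0}t^jq_j(\theta),\qquad q_j\in K[T],\quad \deg q_j\leq m,\quad
q_0\neq0.$$
For almost all $\fp$ these data reduce modulo $\fp$, with $H$ invertible and $q_0$
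nonzero. We consider only such $\fp$ for which Lemma \ref{cartier} also holds.

\emph{The roots of $q_0$.} The matrix $HZ$ is the Wronskian matrix of $m$
solutions of $L$ modulo $\fp$. As it is invertible, these solutions span a
subspace $V\subset k((t))$ of dimension $m$ over the field of constants
$k((t^p))$. Let $E\subset\F_p$ be the set of orders, taken modulo $p$, of the
nonzero elements of $V$. In the decomposition
$$k((t))=\bigoplus_{e\in\F_p}t^ek((t^p)),$$
the projection to the summands indexed by $E$ is injective on $V$. Hence $E$ has
at least $m$ elements. Each of them is a root of $q_0$ modulo $\fp$, because
$L(t^e+\cdots)=q_0(e)t^e+\cdots$. So $q_0$ modulo $\fp$ has degree $m$, its roots
are simple, and they are exactly the elements of $E$. As this holds for almost all
$\fp$, the polynomial $q_0$ has $m$ distinct roots, and they are rational by
Kronecker's theorem.

\emph{A solution for each root.} Let $\alpha$ be a root of $q_0$. A series
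$f=t^\alpha\sum_{n\geq0}b_nt^n$ with $b_0=1$ satisfies $Lf=0$ if and only if
\begin{equation}\label{rec}
\sum_{j=0}^nq_j(\alpha+n-j)\,b_{n-j}=0\qquad\text{for all }n\geq1.
\end{equation}
Choose $n_0$ such that $q_0(\alpha+n)\neq0$ for $n>n_0$. The first $n_0$ equations
form an inhomogeneous linear system over $K$ in $b_1,\dots,b_{n_0}$. This system
is solvable modulo almost every $\fp$, since $V$ contains a series $t^e(1+\cdots)$
with $e\equiv\alpha\pmod p$. The rank of a matrix over $K$ is unchanged modulo
almost every $\fp$, so the system is solvable over $K$. The remaining equations
\eqref{rec} then determine the $b_n$ with $n>n_0$.

The $m$ solutions obtained in this way have distinct orders. They are therefore
linearly independent over $K$, and their Wronskian matrix $W$ with respect to
$\theta$ is invertible. Each column of the fundamental matrix $Y_s=H^{-1}W$ is a
nonzero element of $t^\alpha K((t))^m$ for some $\alpha\in\Q$, so it has the form
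\eqref{column}.
\end{proof}

\section{An example}\label{sec_eg}

We show that, at any one odd prime $p$, the strict inequality in Theorem
\ref{thm_main} cannot be replaced by an equality. Consider the equation
$$y'=\frac1p\Big(\frac1x+\frac1{x-1}\Big)y$$
over $\Q$. Its solutions are the constant multiples of $(x(x-1))^{1/p}$, so it has
no nonzero rational solution.

Let $\ell\neq p$ be a prime. If $ep\equiv1\pmod\ell$, then $(x(x-1))^e$ is a
solution modulo $\ell$, so the $\ell$-curvature vanishes. The numbers
$\binom{1/p}n$ are $\ell$-adic integers, so the equation is trivial on the
$\ell$-adic disc $D(x_0,1)$.

At $p$, take $a=\frac12$, which satisfies $|a|=|a-1|=1$. The solution with
$y(a)=1$ is
$$\big(1-4(x-a)^2\big)^{1/p}=\sum_{n\geq0}\binom{1/p}n(-4)^n(x-a)^{2n}.$$
Since $\big|\binom{1/p}n\big|=p^n/|n!|$, its radius of convergence is exactly
$p^{-\frac p{2(p-1)}}$.

\end{document}
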